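\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\eHK}{\mathrm{e}_{\rm HK}}
\newcommand{\egHK}{\mathrm{e}_{\rm gHK}}
\begin{document}
\title{Generalized Hilbert-Kunz multiplicities count points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The generalized Hilbert-Kunz multiplicity extends Hilbert-Kunz multiplicity to ideals of infinite colength. For every scheme $X$ of finite type over $\Z$, we construct an ideal in a hypersurface over $\Z$ whose reduction modulo each large prime $p$ has generalized Hilbert-Kunz multiplicity exactly $\#X(\F_p)$. In particular, this invariant need not converge, or even stay bounded, as $p\to\infty$.
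\end{abstract}
\maketitle

\section{Introduction}
Many invariants of an ideal $I$ in a $d$-dimensional local ring $(R,\m)$ of characteristic $p$ are limits of lengths attached to the Frobenius powers $I^{[q]}$. When $I$ is $\m$-primary, there is the Hilbert-Kunz multiplicity $\eHK(I)=\lim_q\lambda(R/I^{[q]})/q^d$ of \cite{Mo}. For an arbitrary proper ideal, say in an excellent normal ring, Epstein and Vraciu \cite{EV} obtained the $*$-spread as
\begin{equation}\label{eq:EV}
\ell^*(I)=\frac{1}{\eHK(\m)}\lim_{q\to\infty}
\frac{\lambda(I^{[qq_0]}/\m^{[q]}I^{[qq_0]})}{q^d}\qquad(q_0\gg0).
\end{equation}
Hilbert-Kunz multiplicity itself was extended to arbitrary ideals by Epstein and Yao \cite{EY} and by Dao and Smirnov \cite{DS}. The \emph{generalized Hilbert-Kunz multiplicity} is
\[
\egHK(I)=\lim_{q\to\infty}\frac{\lambda\big(H^0_\m(R/I^{[q]})\big)}{q^d},
\]
provided that the limit exists and is finite. This is so over excellent equidimensional isolated singularities \cite{DS}. Under the condition (LC) and countable prime avoidance, $\egHK(I)$ is a linear combination of ordinary Hilbert-Kunz multiplicities \cite{Vr}.

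A basic question about these multiplicities is whether they have a meaning in characteristic zero: if $R$ and $I$ are defined over $\Z$, do the multiplicities of the reductions $I_p$ converge as $p\to\infty$? For $\eHK$ the answer is yes in graded dimension two \cite{Tr} and for the maximal ideal of a diagonal hypersurface \cite{GM}. Brenner and Caminata \cite{BC} asked the question for $\egHK$ of graded modules over two-dimensional normal standard graded rings, and proved that the limit exists and is rational.

Our main result says that in higher dimension the function $p\mapsto\egHK(I_p)$ can be the point count of any scheme.

\begin{thm}\label{thm:main}
Let $X$ be a scheme of finite type over $\Z$. There are an integer $d=2n+3$, a polynomial $f\in(z)\subset\Z[z_0,\dots,z_d]$, and an ideal $I\subseteq(z)$ with the following properties. For every sufficiently large prime $p$, put $R_p=\F_p[z]_{(z)}/(f)$ and $I_p=IR_p$. Then:
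\begin{enumerate}[\quad\rm(a)]
\item $R_p$ is a normal domain of dimension $d$.
\item $I_p$ lies between a two-generated ideal of height two and the tight closure of that ideal.
\item For all $q=p^e$ with $e\ge2$,
\[
\lambda\big(H^0_\m(R_p/I_p^{[q]})\big)=\#X(\F_p)\cdot P_n(q),
\]
where $P_n(q)=q^{n+1}(q+1)q(q-1)\cdots(q-n)$.
\end{enumerate}
In particular, $\egHK(I_p)$ exists, and
\begin{equation}\label{eq:main}
\egHK(I_p)=\#X(\F_p).
\end{equation}
\end{thm}

Consequently there is no limit generalized Hilbert-Kunz multiplicity in characteristic zero, even for normal hypersurfaces, and there is no upper bound independent of $p$ (Corollary~\ref{cor:limit}). The method also produces an ideal whose multiplicity is $1$ at the ordinary primes of a given elliptic curve and $0$ at the supersingular ones (Proposition~\ref{prop:ordinary}). We do not settle the convergence question for $\m$-primary ideals; see \cite{CR} for recent work on that open problem.

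The closest earlier result is due to Truong and Yen \cite{TY}. They work in characteristic two and show that the limit in $q$ defining $\egHK$ may be infinite or may fail to exist. Like them, we use torsion of superlinear degree to make a small module visible at order $q^d$. In our examples the limit in $q$ exists for every large $p$, and the subject is its dependence on $p$.

The proof has two main steps. First, we realize every module presented by a fixed integer matrix in variables and their $q$th powers inside the Frobenius quotients of one ideal (Lemma~\ref{lem:lines}). The model for this is Katzman's example of four lines \cite{Ka}. Such presentations describe $\F_q$ directly, but \eqref{eq:main} requires $\F_p$. The second step therefore cuts out the prime field by a recipe that mentions only $q$th powers and depends on neither $p$ nor $e$ (Lemma~\ref{lem:primefield}). It describes $\F_p$ as the set of traces of Frobenius, modulo $p$, of cubic curves over $\F_q$.

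\section{Preliminaries}
Throughout, $p$ is a prime, $k=\F_p$, $q=p^e$, and $\lambda$ denotes length. A single letter such as $t$ may denote a finite list of variables $t_1,\dots,t_m$. For a finitely generated $k[t]$-module $N$ we put $h^0(N)=\lambda(H^0_{(t)}(N))$. If $N$ and $N'$ are modules in disjoint lists of variables, then
\begin{equation}\label{eq:product}
h^0(N\otimes_kN')=h^0(N)\,h^0(N'),
\end{equation}
as one sees by taking torsion with respect to one list at a time.

\begin{definition}
A \emph{difference module} in $t$ is a finitely generated module $M$ over $\Z[t,T]$, where $T=T_1,\dots,T_m$ are new variables. Its \emph{specialization} $M_q$ is its base change along
\[
\Z[t,T]\longrightarrow k[t],\qquad T_i\longmapsto t_i^q.
\]
The image of an element $v$ is written $v_q$.
\end{definition}

If $F\in\Z[t]$, then $F(T)$ specializes to $F^q$.

\begin{definition}
Let ideals $\aaa_q\subseteq k[t]$ be given for all large $p$ and all $e\ge2$. The family $(\aaa_q)$ is \emph{definable} if there are auxiliary variables $t'$, a difference module $M$ in $t,t'$, and $v\in M$ such that
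\[
\operatorname{Ann}_{k[t,t']}(v_q)=\aaa_qk[t,t']+(t')
\]
for all large $p$ and all $e\ge2$.
\end{definition}

Definability is preserved by renaming variables and, by flatness, by extending to a larger polynomial ring. It is also immediate that if $\aaa_q\subseteq k[t]$ and the ideals $\aaa_qk[t,t']+(t')$ are definable, then so are the $\aaa_q$. The remaining rules we need are the usual ones for positive primitive formulas in the model theory of modules.

\begin{lemma}\label{lem:rules}
Let $(\aaa_q)$ and $(\bbb_q)$ be definable families in $k[t]$, and let $c,h\in\Z[t,T]$.
\begin{enumerate}[\quad\rm(a)]
\item The families $\aaa_q+\bbb_q$ and $\aaa_q:c_q$ are definable.
\item If $c_q$ is nonzero and divides $h_q$ for all large $p$ and all $e\geq2$, then the principal ideals $(h_q/c_q)$ are definable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in M$ and $w\in N$ define the two families, using disjoint auxiliary variables. The element $cv$ defines $\aaa_q:c_q$. For the sum, extend both modules to the union of the variables. The class of $(v_q,0)$ in $(M_q\oplus N_q)/\langle(v_q,w_q)\rangle$ has annihilator $\operatorname{Ann}v_q+\operatorname{Ann}w_q$, and this quotient is the specialization of $(M\oplus N)/\langle(v,w)\rangle$. For (b), take the class of $c$ in $\Z[t,T]/(h)$.
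\end{proof}

We use two published theorems. The first is the exactness criterion for the Buchsbaum-Rim complex \cite[Theorem A2.10]{Ei}.

\begin{thm}\label{thm:BR}
Let $\Phi$ be an $r\times(r+\delta)$ matrix of linear forms over a polynomial ring, with $\delta\ge1$, whose ideal of maximal minors has height at least $\delta+1$. Then $\operatorname{coker}\Phi$ has a graded free resolution of length $\delta+1$ which begins with $\Phi$, and whose terms are generated in degrees $0,1,r+1,r+2,\dots,r+\delta$.
\end{thm}

The second is part of the classification of Deuring and Waterhouse \cite[Theorem 4.1]{Wa}.

\begin{thm}\label{thm:W}
If $b$ is an integer prime to $p$ with $|b|\le2\sqrt q$, then some elliptic curve over $\F_q$ has exactly $q+1-b$ rational points.
\end{thm}

Finally, let $F$ be a cubic form in $z_1,z_2,z_3$ over a $k$-algebra, and let $H_q(F)$ be the coefficient of $(z_1z_2z_3)^{q-1}$ in $F^{q-1}$. For degree reasons,
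\begin{equation}\label{eq:hasse}
F^{q-1}\equiv H_q(F)\,(z_1z_2z_3)^{q-1}\pmod{(z_1^q,z_2^q,z_3^q)}.
\end{equation}
If $F$ has coefficients in $\F_q$ and defines the projective curve $C$, then
\begin{equation}\label{eq:CW}
H_q(F)=1-\#C(\F_q)\quad\text{in }\F_q.
\end{equation}
This is the Chevalley-Warning computation. The sum of $1-F^{q-1}$ over $\F_q^3$ equals $1+(q-1)\#C(\F_q)$. On the other hand, the only monomial of degree $3(q-1)$ with nonzero sum over $\F_q^3$ is $(z_1z_2z_3)^{q-1}$, and its sum is $-1$.

\section{Proof of the Main Result}
The first three lemmas show that the colengths of any definable family occur in a generalized Hilbert-Kunz function. The next two provide a definable family of colength $\#X(\F_p)$.

\begin{lemma}\label{lem:lines}
Let $M$ be a difference module in $t$, and put $A=k[t]_{(t)}$. There are $g,h_1,\dots,h_s\in\Z[t][\xi,\eta]$, homogeneous of positive degree in $\xi,\eta$, with $g$ monic in $\xi$, such that for all large $p$ and all $q$ the $A$-module
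\[
A[\xi,\eta]/(g,h_1^q,\dots,h_s^q)
\]
is the direct sum of $M_q\otimes_{k[t]}A$ and a free module of finite rank.
\end{lemma}

\begin{proof}
We first linearize a presentation of $M$, by Higman's trick. Suppose its relations have degree at most $b$ in $t$. For every generator $v$ and every monomial $\mu$ in $t$ of degree at most $b$, take a generator $v_\mu$. Impose $v_{t_i\mu}=t_iv_\mu$ whenever $\deg\mu<b$, and rewrite the old relations with coefficients in $\Z[T]$. We may therefore assume that $M$ has generators $v_1,\dots,v_r$, with $r\ge1$, and relations
\begin{equation}\label{eq:relations}
\sum_{j=1}^r\big(\beta_{ij}(T)+f_i\gamma_{ij}(T)\big)v_j=0\qquad(1\le i\le a),
\end{equation}
where each $f_i$ is zero or one of the variables $t$. From now on $\beta_{ij}$ and $\gamma_{ij}$ stand for $\beta_{ij}(t)$ and $\gamma_{ij}(t)$.

Put $s=a+r$ and $N=2r+s$, and let $f_i=0$ for $a<i\le s$. Let $\Lambda$ be the product ring $A^N$. Name its standard basis $e_j,e_j'$ $(1\le j\le r)$ and $\varepsilon_i$ $(1\le i\le s)$. With $c_j=2j-1$ and $d_i=2r+i$, set
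\[
\tau=\sum_j\big(c_je_j+(c_j+1)e_j'\big)+\sum_i(d_i-f_i)\varepsilon_i.
\]
The coordinates $\tau_1,\dots,\tau_N$ of $\tau$ have constant terms $1,\dots,N$. We take $p>N$, so that their differences are units of $A$.

Define $w_i=\varepsilon_i+\sum_j(b_{ij}e_j+b_{ij}'e_j')$ as follows. For $i\le a$, let
\[
b_{ij}'=\beta_{ij}-(c_j-d_i)\gamma_{ij},\qquad b_{ij}=\gamma_{ij}-b_{ij}'.
\]
For $i=a+j$, let $b_{ij}=c_j+1-d_i$ and $b_{ij}'=d_i-c_j$, and let $b_{il}=b'_{il}=0$ for $l\ne j$. Write $w_{i1},\dots,w_{iN}\in\Z[t]$ for the coordinates of $w_i$, and put
\[
g=\prod_{l=1}^N(\xi-\tau_l\eta),\qquad
h_i=\sum_{l=1}^Nw_{il}\prod_{l'\ne l}(\xi-\tau_{l'}\eta).
\]

Every graded piece of $A[\xi,\eta]/(g)$ is free over $A$. In each degree at least $N-1$, the evaluation map $h\mapsto(h(\tau_l,1))_l$ identifies that piece with $\Lambda$, because the Vandermonde determinant is a unit. Under this identification $\xi$ acts as $\tau$ and $\eta$ acts as $1$. The form $h_i^q$ becomes $u^qw_i^q$, where $u=(\prod_{l'\ne l}(\tau_l-\tau_{l'}))_l$ is a unit of $\Lambda$.

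Let $V=\sum_iAw_i^q$. The quotient in the statement is thus free in degrees below $(N-1)q$, and its piece of degree $(N-1)q+\nu$ is isomorphic to
\[
Q_\nu=\Lambda/(V+\tau V+\dots+\tau^\nu V)\qquad(\nu\ge0).
\]
The module $Q_0$ is free on the $e_j$ and $e_j'$. The module $Q_1$ is its quotient by the elements
\[
\rho_i=(\tau-d_i+f_i)w_i^q
=\sum_j\Big((c_j-d_i+f_i)b_{ij}^qe_j+(c_j+1-d_i+f_i)(b_{ij}')^qe_j'\Big).
\]
For $i=a+j$ we get $\rho_i=(c_j-d_i)(c_j+1-d_i)(e_j-e_j')$, a unit multiple of $e_j-e_j'$. Modulo these elements, for $i\le a$,
\[
\rho_i\equiv\sum_j\Big(\big((c_j-d_i)\gamma_{ij}+b_{ij}'\big)^q+f_i\gamma_{ij}^q\Big)e_j
=\sum_j(\beta_{ij}^q+f_i\gamma_{ij}^q)e_j.
\]
These are the specializations of \eqref{eq:relations}, so $Q_1\cong M_q\otimes A$.

Finally, $V+\tau V+\tau^2V$ contains both $e_j-e_j'$ and $(c_j-\tau)(e_j-e_j')=e_j'$. Hence $Q_\nu=0$ for $\nu\ge2$.
\end{proof}

The hypersurface $g=0$ is reducible. We transfer its torsion to a normal hypersurface by means of a cusp singularity, using a colon computation in the style of Fedder \cite{Fe}.

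\begin{lemma}\label{lem:normal}
Let $p$ be odd, and let $S$ be the localization at the origin of a polynomial ring over $k$ in at least two variables. Let $g\ne0$ be a nonunit of $S$, and let $J\subseteq S$ be an ideal. Let $(R,\m)$ be the localization at the origin of
\[
S[Z,W]/(gZW+g^4+Z^4+W^4),
\]
and put $I=(Z,W)+g^3JR$. Then $R$ is a normal domain of dimension $\dim S+1$, the ideal $(Z,W)$ has height two, $I\subseteq(Z,W)^*$, and for all $q$,
\[
H^0_\m(R/I^{[q]})\cong H^0_{\m_S}\big(S/(g,J^{[q]})\big).
\]
\end{lemma}

\begin{proof}
Since $R/(Z,W)=S/(g^4)$, the ideal $(Z,W)$ has height two. Suppose $R_\p$ is not regular. Then $gW=-4Z^3$ and $gZ=-4W^3$ in the domain $R/\p$. Together with the defining equation, these give $Z^4=W^4$ and $g^4=2Z^4$. If $Z\ne0$ in $R/\p$, they also give $g^2=16Z^2W^2$, whence $128Z^4=1$. This is impossible because $Z\in\m$. Thus $\p\supseteq(Z,W)$, and the hypersurface $R$ is normal by Serre's criterion.

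Let $\varphi=GZW+G^4+Z^4+W^4\in k[G,Z,W]$. It is a nonzerodivisor modulo $(Z^q,W^q)$, and $\varphi^q\equiv G^{4q}$ modulo that ideal. Therefore
\begin{align*}
(Z^q,W^q,\varphi):G^{3q}&=(Z^q,W^q,G^{4q}):G^{3q}\varphi^{q-1}\\
&=(Z^q,W^q,G^q):\varphi^{q-1}=(G,Z,W).
\end{align*}
The last equality holds because $\varphi^{q-1}$ is $(GZW)^{q-1}$ plus terms of higher degree. The map $k[G]\to S$, $G\mapsto g$, is flat, and hence so is $k[G,Z,W]/(\varphi)\to R$. It follows that
\[
(Z^q,W^q):_Rg^{3q}=(g,Z,W).
\]
In particular $g^3\in(Z,W)^*$, and $I^{[q]}:_Rg^{3q}=(g,Z,W)+J^{[q]}R$. We obtain an exact sequence
\[
0\to S/(g,J^{[q]})\xrightarrow{\ g^{3q}\ }R/I^{[q]}\to R/(Z^q,W^q,g^{3q})\to0.
\]
The last term is $Q\otimes_{k[G]}S$, where $Q=k[G,Z,W]/(\varphi,Z^q,W^q,G^{3q})$. As a $k[G]$-module, $Q$ is a finite direct sum of modules $k[G]/(G^j)$. So the last term is a direct sum of $S$-modules $S/(g^j)$, all of positive depth. It has no $\m$-torsion, and the isomorphism follows.
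\end{proof}

Both constructions add variables without adding length. The next lemma makes up for this: it gives torsion of order $q^{2n+3}$ in only $n+3$ variables. For $n=1$ the ideal is a variant of Caviglia's example of quadratic regularity \cite{Ca}.

\begin{lemma}\label{lem:amplify}
For $n\ge1$, let
\[
E_q=k[x,y,u_0,\dots,u_n]\Big/\Big(x^q,\ y^q,\ \sum_{i=0}^nu_i^qx^iy^{n-i}\Big).
\]
Then $h^0(E_q)=q^{n+1}\binom{q+1}{n+2}=P_n(q)/(n+2)!$.
\end{lemma}

\begin{proof}
Put $U_i=u_i^q$. The ring $k[u]$ is free of rank $q^{n+1}$ over $k[U]$, and $x,y$ are nilpotent in $E_q$. So it is enough to show that the $(U)$-torsion of
\[
L=k[U][x,y]/(x^q,y^q,\textstyle\sum_iU_ix^iy^{n-i})
\]
has length $\binom{q+1}{n+2}$. Grade $L$ by the degree in $x,y$. For $0\le j\le2q-2$, the nonzero monomials $x^\alpha y^{j-\alpha}$ of $k[x,y]/(x^q,y^q)$ are indexed by the integers $\alpha$ in
\[
\Omega_j=[\max(0,j-q+1),\ \min(j,q-1)].
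\]
If $j<n$, then $L_j$ is free over $k[U]$. If $n\le j\le 2q-2$, then $L_j$ is the cokernel of the matrix $\Phi=(U_{\alpha-\alpha'})$, with rows $\alpha\in\Omega_j$ and columns $\alpha'\in\Omega_{j-n}$. Here $U_i=0$ for $i\notin[0,n]$. Let $l$ be the difference between the left endpoints of $\Omega_j$ and $\Omega_{j-n}$, and let $l'$ be the difference between their right endpoints. Both lie in $[0,n]$. The matrix has size $r\times(r+\delta)$, where $\delta=l-l'$.

If $\delta\le0$, then $U_l$ occurs in every column. Setting the other variables to zero shows that $\Phi$ is injective. So $L_j$ has projective dimension at most $1<n+1$, and it has no $(U)$-torsion.

Suppose $\delta>0$. On the linear subspace where only $U_{l'},\dots,U_l$ may be nonzero, each row of $\Phi$ contains all $\delta+1$ of these variables, shifted one place from the preceding row. Hence $\Phi$ has rank $r$ at every nonzero point of this subspace over $\bar k$. The cone defined by the maximal minors therefore has codimension at least $\delta+1$, and Theorem~\ref{thm:BR} applies. If $\delta<n$, then $L_j$ has projective dimension at most $n$, and again it has no $(U)$-torsion.

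We have $\delta=n$ exactly when $j\ge q+n-1$. In this range $r=2q-1-j$ runs from $1$ to $q-n$, and $L_j$ has finite length. Let $\mathcal H(w)$ be its Hilbert series. By Theorem~\ref{thm:BR}, $(1-w)^{n+1}\mathcal H(w)$ is $r$ plus a linear combination of the monomials $w^i$ with $i\in\{1,r+1,\dots,r+n\}$. Apply the product of the operators $i-w\frac{d}{dw}$ over these $i$, and set $w=1$. This gives
\[
(n+1)!\,\lambda(L_j)=r(r+1)\cdots(r+n).
\]
The total length is $\sum_{r=1}^{q-n}\binom{r+n}{n+1}=\binom{q+1}{n+2}$.
\end{proof}

\begin{prop}\label{prop:realize}
Let $(\aaa_q)$ be a definable family of ideals of $k[t]$, each containing a power of $(t)$. Then there are $d=2n+3$, $f$ and $I$ as in Theorem~\ref{thm:main}, satisfying {\rm(a)} and {\rm(b)}, such that for all large $p$ and all $e\ge2$,
\[
\lambda\big(H^0_\m(R_p/I_p^{[q]})\big)=\lambda(k[t]/\aaa_q)\cdot P_n(q).
\]
\end{prop}

\begin{proof}
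Including the auxiliary variables among $t=t_1,\dots,t_m$ does not change $k[t]/\aaa_q$. So we may assume that $\aaa_q=\operatorname{Ann}(v_q)$ for an element $v$ of a difference module $M$. Put $K=k[t]v_q\cong k[t]/\aaa_q$.

Extend $M$ to one more variable $t_0$, and let $M'$ be the quotient by $t_0v$. Then $M'_q=M_q[t_0]/t_0K[t_0]$, and there is an exact sequence
\[
0\to K[t_0]/t_0K[t_0]\to M'_q\to(M_q/K)[t_0]\to0.
\]
The first term is isomorphic to $K$ and is supported at the origin, while $t_0$ is a nonzerodivisor on the last. Hence $h^0(M_q')=\lambda(k[t]/\aaa_q)$.

Let $n=m+4$. The rings $E_q$ of Lemma~\ref{lem:amplify} are the specializations of a difference module $E$ in $n+3$ new variables. Let $M''$ be the direct sum of $(n+2)!$ copies of $M'\otimes_\Z E$. It is a difference module in $(m+1)+(n+3)=2n$ variables, and \eqref{eq:product} gives
\[
h^0(M''_q)=\lambda(k[t]/\aaa_q)\cdot P_n(q).
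\]
Apply Lemma~\ref{lem:lines} to $M''$. Let $S$ be the localization of $A[\xi,\eta]$ at the origin, and let $J=(h_1,\dots,h_s)$. Then $\dim S=2n+2$. The quotient in Lemma~\ref{lem:lines} is graded and finite over $A$, so $\xi$ and $\eta$ are nilpotent in it and it equals $S/(g,J^{[q]})$. Its free summand has no torsion, so its $\m_S$-torsion has length $h^0(M''_q)$.

Lemma~\ref{lem:normal} now gives the required ring of dimension $2n+3$, with
\[
f=gZW+g^4+Z^4+W^4,\qquad I=(Z,W,g^3h_1,\dots,g^3h_s).
\]
These polynomials have integer coefficients and do not depend on $p$.
\end{proof}

To construct definable families we need saturation. It reduces to a single colon in the following situation.

\begin{lemma}\label{lem:saturate}
Let $B$ be a ring and $N\ge2$. Let $J\subseteq B[a_0,\dots,a_r]$ be generated by the forms $a_i^N-a_ia_0^{N-1}$ $(1\le i\le r)$ and by further forms of degree at most $b$. Then $J:a_0^\infty=J:a_0^c$ for every $c\ge b+rN$.
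\end{lemma}

\begin{proof}
Let $C$ be the quotient by the first $r$ forms. It is free over $B[a_0]$ on monomials of degree at most $r(N-1)$. Thus $a_0$ is a nonzerodivisor on $C$, and $C_{j+1}=a_0C_j$ for $j\ge rN$. It follows that $(JC)_{j+1}=a_0(JC)_j$ for $j\ge b+rN$. In these degrees, multiplication by $a_0$ is injective on $C/JC$. Hence the $a_0$-power torsion of $C/JC$ lies in degrees below $b+rN$.
\end{proof}

\begin{lemma}\label{lem:primefield}
The family $\aaa_q=(x^p-xy^{p-1})\subseteq k[x,y]$ is definable.
\end{lemma}

\begin{proof}
Let $p\ge5$ and $q\ge p^2$. Consider the cubic
\[
F=a_0(z_1^3-z_2^2z_3)+a_1z_1z_3^2+a_2z_3^3.
\]
Then $H=H_q(F)$ is a form of degree $q-1$ in $k[a_0,a_1,a_2]$. We first check that
\begin{equation}\label{eq:values}
\{H(1,\alpha,\beta)\mid\alpha,\beta\in\F_q\}=\F_p.
\end{equation}
By \eqref{eq:CW}, all these values lie in $\F_p$. The cuspidal cubic $\alpha=\beta=0$ has $q+1$ points and gives the value $0$. If $1\le b\le p-1$, then $b\le2\sqrt q$, and Theorem~\ref{thm:W} provides an elliptic curve with $q+1-b$ points. Since $p\ge5$, it has a short Weierstrass equation over $\F_q$, and this equation gives the value $b$.

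Next, put $\zeta=z_1z_2z_3$ and $\rho=yH-xa_0^{q-1}$. The ideals
\[
\bbb_q=\big(\zeta z_1^q,\ \zeta z_2^q,\ \zeta z_3^q,\ \zeta yF^{q-1}-xa_0^{q-1}\zeta^q\big)
\]
are definable by Lemma~\ref{lem:rules}. Indeed, $a_0F$ times the last generator is $a_0\zeta yF^q-xFa_0^q\zeta^q$, which is the specialization of a fixed polynomial. Cancelling $\zeta$ and using \eqref{eq:hasse}, we find
\[
\bbb_q:\zeta^q=(z_1^q,z_2^q,z_3^q,\rho\,\zeta^{q-1}):\zeta^{q-1}=(z_1,z_2,z_3,\rho).
\]
So the ideals $(\rho)\subseteq k[x,y,a_0,a_1,a_2]$ are definable. By Lemma~\ref{lem:rules} again, so are
\[
J_q=\big(a_1^q-a_1a_0^{q-1},\ a_2^q-a_2a_0^{q-1},\ \rho\big)
\]
and $(J_q:a_0^{3q})+(a_0,a_1,a_2)$.

Lemma~\ref{lem:saturate}, with $B=k[x,y]$, gives $J_q:a_0^{3q}=J_q:a_0^\infty$. This ideal is homogeneous in $a_0,a_1,a_2$. Its part $\ccc_q$ of degree zero is the kernel of
\[
k[x,y]\longrightarrow k[x,y,a_1,a_2]/\big(a_1^q-a_1,\ a_2^q-a_2,\ yH(1,a_1,a_2)-x\big).
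\]
After extending scalars to $\F_q$, the target is the product of the rings $\F_q[x,y]/(x-H(1,\alpha,\beta)y)$ over $(\alpha,\beta)\in\F_q^2$. By \eqref{eq:values}, $\ccc_q$ is generated by $\prod_{c\in\F_p}(x-cy)=x^p-xy^{p-1}$. Thus
\[
(J_q:a_0^{3q})+(a_0,a_1,a_2)=(x^p-xy^{p-1},a_0,a_1,a_2),
\]
and the lemma follows on treating $a_0,a_1,a_2$ as auxiliary variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition $X$ into finitely many affine locally closed subschemes. Their disjoint union is affine and has the same number of $\F_p$-points as $X$ for every $p$. So we may assume that
\[
X=\operatorname{Spec}\Z[x_1,\dots,x_r]/(F_1,\dots,F_c).
\]
Let $F_i^h\in\Z[x_0,\dots,x_r]$ be the homogenizations, and let $b$ bound their degrees. By Lemmas~\ref{lem:rules} and~\ref{lem:primefield}, the ideals
\[
J_q=(x_i^p-x_ix_0^{p-1}\mid1\le i\le r)+(F_1^h,\dots,F_c^h)
\]
and $\aaa_q=(J_q:x_0^{(b+r)q})+(x_0)$ are definable.

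By Lemma~\ref{lem:saturate}, $J_q:x_0^{(b+r)q}=J_q:x_0^\infty$. The quotient of $k[x_0,\dots,x_r]$ by this ideal is a finitely generated torsion-free $k[x_0]$-module, so it is free. Setting $x_0=1$ shows that its rank is
\[
\dim_kk[x_1,\dots,x_r]/(x_1^p-x_1,\dots,x_r^p-x_r,F_1,\dots,F_c)=\#X(\F_p).
\]
Setting $x_0=0$ then shows that $\aaa_q$ has colength $\#X(\F_p)$. Being homogeneous, $\aaa_q$ contains a power of $(x_0,\dots,x_r)$. Proposition~\ref{prop:realize} gives (a), (b) and (c). Since $P_n$ is monic of degree $d$, equation \eqref{eq:main} follows.
\end{proof}

\section{Limit multiplicities}
For an $\m$-primary ideal defined over $\Z$, the numbers $\eHK(I_p)$ are at least bounded, because they are at most the Hilbert-Samuel multiplicities, which are constant for large $p$. For arbitrary ideals both boundedness and convergence fail.

\begin{cor}\label{cor:limit}
Each of the following occurs, for all large $p$, for some ideal $I$ in a hypersurface over $\Z$ whose local rings $R_p$ are normal.
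\begin{enumerate}[\quad\rm(a)]
\item $\egHK(I_p)=2$ if $p\equiv1\pmod4$, and $\egHK(I_p)=0$ if $p\equiv3\pmod4$.
\item $\egHK(I_p)=p^r$, for any prescribed $r\ge1$.
\item $\egHK(I_p)=p+1-a_p$, where $\sum a_nn^{-s}$ is the $L$-series of any prescribed elliptic curve over $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\operatorname{Spec}\Z[x]/(x^2+1)$, to affine $r$-space, and to a projective Weierstrass model of the curve.
\end{proof}

\section{Ordinary reduction and $*$-spread}
Proposition~\ref{prop:realize} also applies to the Hasse invariant, and here Lemma~\ref{lem:primefield} is not needed.

\begin{prop}\label{prop:ordinary}
Let $C$ be an elliptic curve over $\Q$. There are $f$ and $I$ satisfying {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} such that, for all large $p$,
\[
\egHK(I_p)=\begin{cases}1&\text{if $C$ is ordinary at $p$,}\\0&\text{if $C$ is supersingular at $p$.}\end{cases}
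\]
\end{prop}

\begin{proof}
Let $F\in\Z[z_1,z_2,z_3]$ be a cubic defining $C$. The ideals
\[
\aaa_q=(Fz_1^q,Fz_2^q,Fz_3^q):F^q=(z_1^q,z_2^q,z_3^q):F^{q-1}
\]
are definable. By \eqref{eq:hasse}, $\aaa_q=(z_1,z_2,z_3)$ if $H_q(F)\ne0$, and $\aaa_q$ is the unit ideal otherwise.

Let $\alpha,\beta$ be the eigenvalues of Frobenius at a large prime $p$, so that $\alpha+\beta=a_p$ and $\alpha\beta=p$. By \eqref{eq:CW}, $H_q(F)$ is the class of the integer $\alpha^e+\beta^e$, which is congruent to $a_p^e$ modulo $p$. It is therefore nonzero exactly when $C$ is ordinary at $p$. Now apply Proposition~\ref{prop:realize}.
\end{proof}

The normalized limit \eqref{eq:EV} sees none of this arithmetic.

\begin{cor}
The ideals in Theorem~\ref{thm:main} and Proposition~\ref{prop:ordinary} satisfy $\ell^*(I_p)=2$ for all large $p$.
\end{cor}

\begin{proof}
By construction $(Z,W)\subseteq I_p\subseteq(Z,W)^*$. Since $(Z,W)$ has height two, neither generator is in the tight closure of the ideal generated by the other. A $*$-reduction generated by $*$-independent elements is minimal \cite[Section 2]{EV}, so $\ell^*(I_p)=2$.
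\end{proof}

\end{document}
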